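\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{esint}
\usepackage{cite}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}
\title{Solutions of the Bogomolny Equation on $\IR^3$ with Prescribed Zeros of the Higgs Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\tableofcontents

\section*{Abstract}

Taubes showed that the zeros of the Higgs field of a vortex on the plane can be put at any finite set of points, with any multiplicities \cite{TaubesVortex}. For $SU(2)$ monopoles on $\IR^3$, his gluing theorem \cite{JT} handles only simple zeros that are far apart. The later classifications of monopoles by rational maps \cite{Donaldson, Jarvis} do not locate the zeros. This paper shows that the Higgs field can be made to vanish on any finite set, to any orders, for any mass. It also finds the highest possible order of a zero as a function of the charge, up to a constant factor.\\

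Sections \ref{Section: monopoles}--\ref{Section: existence} prove the existence theorem. Any $n$ points are zeros of a monopole of charge less than $\frac{3n}{2}$, where a zero of order $d$ counts as $d^2$ points. For simple zeros in a plane, charge at most $n$ is enough, and this is sharp. We identify the space of all monopoles of charge at most $k$, in which charge is allowed to escape to infinity, with a compact space of rational maps. This space has no reduced mod $2$ cohomology below degree $2k+2$, so it satisfies a Borsuk--Ulam theorem.\\

Section \ref{Section: frequency} proves that the frequency function of the Higgs field of a charge $k$ monopole is at most $11\sqrt{k}$ on every ball. Together with the existence theorem, this shows that the highest order of a zero is comparable to $\sqrt{k}$. In particular, the behavior $|\Phi| \sim r^k$ suggested by Lee and Weinberg \cite{LW} for the center of a magnetic bag cannot occur for large $k$. We also obtain monopoles with $|\Phi| \leq e^{-c\sqrt{k}}$ on a ball of radius $ck$, and we show that the power $\sqrt{k}$ is optimal. Such exponential smallness is part of the physical picture of magnetic bags \cite{Bolognesi, LW}. The best earlier rigorous bound that we know is $k^{-1/2}$ times a power of $\log k$ \cite{TaubesBag}.\\

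Our monopoles may have other zeros besides the prescribed ones, and their charge is bounded rather than prescribed. We do not decide whether charge at most $n$ is enough for $n$ points that are not coplanar.

\section{Introduction and basic set-ups}\label{Section: introduction}

\subsection{The Bogomolny equation}

We give $su(2)$ the inner product $\langle X, Y\rangle = -2\,\mathrm{tr}(XY)$. Then $su(2)$ is $\IR^3$ with the cross product, so $|[X,Y]| \leq |X||Y|$. The Hermitian matrix $iX$ has eigenvalues $\pm \frac{1}{2}|X|$.\\

Let $\Psi = (A, \Phi)$ consist of a smooth connection on the product $SU(2)$ bundle over $\IR^3$ and a smooth $su(2)$-valued function, the Higgs field. Write $\nabla_i = \partial_i + [A_i, \cdot]$ and $*F_A = F_1dx_1 + F_2dx_2 + F_3dx_3$. The Bogomolny equation $*F_A = d_A\Phi$ reads
$$F_i = \nabla_i \Phi, \qquad i = 1,2,3.$$
By the Bianchi identity, a solution satisfies
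\begin{equation}\label{Laplace equation}
\sum_i \nabla_i\nabla_i \Phi = 0, \qquad \Delta |\Phi|^2 = 2|F_A|^2,
\end{equation}
where $\Delta = \sum_i \partial_i^2$ and $|F_A|^2 = \sum_i |F_i|^2$.\\

We use the following facts from \cite[Chapter IV, Theorems 10.3 and 10.5]{JT}; see also \cite[Section 1]{TaubesBag}. If a solution has $F_A \in L^2$, then $|\Phi|$ tends uniformly to a constant $M \geq 0$ at infinity. If $M > 0$, then $|F_A| = O(|x|^{-2})$ and
$$\int_{\IR^3} |F_A|^2 d^3x = 4\pi M k$$
for an integer $k \geq 0$. We call such a solution, with $M>0$, a \textbf{monopole} of mass $M$ and charge $k$. When $k = 0$, $|\Phi|$ is constant and there are no zeros.\\

The rescaling $(A_i(x), \Phi(x)) \mapsto (\lambda A_i(\lambda x), \lambda\Phi(\lambda x))$ multiplies the mass by $\lambda$ and preserves the charge. So from now on \emph{all monopoles have mass $1$}, except in the statement of theorem \ref{theorem of prescribed zeros}.

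\subsection{The main statements}

We say that $\Phi$ vanishes to order at least $d$ at $p$ if $|\Phi(x)| = O(|x-p|^d)$ as $x \rightarrow p$. The order of a zero is the largest such integer $d$. It is not the same as the local degree.

\begin{theorem}\label{theorem of prescribed zeros}
Suppose $M > 0$. Suppose $p_1, \ldots, p_m$ are distinct points of $\IR^3$ and $d_1, \ldots, d_m$ are positive integers. Let $n = d_1^2 + \cdots + d_m^2$.
\begin{enumerate}
\item There is a monopole of mass $M$ and charge $k < \frac{3n}{2}$ whose Higgs field vanishes to order at least $d_i$ at $p_i$ for every $i$.
\item If every $d_i = 1$ and the points lie in a plane, then there is such a monopole with $k \leq n$.
\item There is a constant $D_m$ such that, if $M|p_i - p_j| \geq D_m$ for all $i \neq j$, then every monopole of mass $M$ whose Higgs field vanishes at these points has charge at least $m$.
\end{enumerate}
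\end{theorem}

So the least bound $\kappa(n)$ on the charge that is enough for all sets of $n$ points satisfies $n \leq \kappa(n) < \frac{3n}{2}$, and $\kappa(n) = n$ for $n \leq 3$. The next theorem shows that the quadratic cost of a zero of order $d$ is also necessary.

\begin{theorem}\label{theorem of vanishing order}
For $k \geq 1$, let $d(k)$ be the highest order of a zero of the Higgs field among all monopoles of charge at most $k$. Then
$$\left\lfloor \sqrt{\frac{2k+2}{3}} \right\rfloor \leq d(k) \leq 11\sqrt{k}.$$
\end{theorem}

Both bounds have versions on large balls.

\begin{theorem}\label{theorem of smallness}
~
\begin{enumerate}
\item For every monopole of charge $k \geq 1$ and every ball $B$ of radius $r \leq 4k$,
$$\sup_B |\Phi| \geq \frac{1}{2}\left(\frac{r}{4k}\right)^{11\sqrt{k}}.$$
\item For every integer $d \geq 4$ there is a monopole whose charge $k$ satisfies $\frac{d^2}{121} \leq k < \frac{3d^2}{2}$ and such that
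$$|\Phi(x)| \leq \left(\frac{216|x|}{k}\right)^{\frac{1}{2}\sqrt{k}} \qquad \text{for all } x \in \IR^3.$$
\end{enumerate}
\end{theorem}

For example, on a ball of radius $k/600$ every monopole has $\sup|\Phi| \geq e^{-87\sqrt{k}}$. The monopoles in the second part have $|\Phi| \leq e^{-\sqrt{k}/2}$ on the ball of this radius about the origin. We have not optimized the constants.

\subsection{Comparison with earlier work}

\paragraph{The positions of the zeros}~\\

The gluing theorem in \cite{JT} produces a charge $n$ monopole with its zeros near $n$ given points, provided that their distances are large compared with $M^{-1}$. Fadel and Oliveira \cite{FO} use it to prescribe the limit of the zero sets as $M \rightarrow \infty$. When the monopoles overlap, most of what is known comes from symmetric examples. The numerical work of Houghton and Sutcliffe \cite{HS, Sutcliffe} indicates that a charge $k$ monopole can have more than $k$ zeros, some of negative degree. So the zeros should not be expected to serve as coordinates on the moduli space, as they do for vortices. We know of no earlier existence theorem for arbitrary points at a fixed mass.

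\paragraph{Zeros of high order and magnetic bags}~\\

Bolognesi \cite{Bolognesi} proposed that a monopole of large charge $k$ can have an almost vanishing Higgs field on a region of size comparable to $k$, called a magnetic bag. His model is the vortex with a $k$-fold zero, whose Higgs field behaves like $r^k$. He notes that the axially symmetric monopole has this behavior only in one plane and vanishes linearly in the other directions. Lee and Weinberg \cite{LW} describe the Higgs field as exponentially small inside a bag. In their section III they also consider bags with all zeros at the center and $|\Phi| \sim r^k$ there. Theorem \ref{theorem of vanishing order} excludes this rate when $k > 121$. We do not settle their question of whether all the zeros of such a bag can coincide.\\

Taubes \cite{TaubesBag} constructed monopoles with $|\Phi| \leq Ck^{-1/2}(\log k)^{21}$ on a ball of radius about $k$. He also proved that a ball on which $|\Phi| < \epsilon$ has radius less than $k/(1-\epsilon)$. Sun and Wang \cite{SW} obtain bags of general shapes as limits of monopoles, without a rate. The ball in theorem \ref{theorem of smallness} is smaller than Taubes' ball by a constant factor, but on it the polynomial bound is replaced by an exponential one of the optimal order.

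\subsection{Three estimates}

In this subsection $\Psi$ is a monopole of charge at most $k$. Let $B_r$ be the ball of radius $r$ about the origin. For a function $g$ on $\IR^3$, we write $\fint g$ for its mean value on $\partial B_r$, viewed as a function of $r$. Let
$$h(r) = \fint |\Phi|^2, \qquad D(r) = \int_{B_r}|F_A|^2 d^3x.$$

\begin{lemma}\label{lemma of the mean}
We have $|\Phi| \leq 1$, and
$$h'(r) = \frac{D(r)}{2\pi r^2}, \qquad h(r) \geq 1 - \frac{2k}{r}.$$
\end{lemma}

\begin{proof}
The first two statements follow from (\ref{Laplace equation}), by the maximum principle and the divergence theorem. For the third, integrate $h' \leq 2k/r^2$ from $r$ to infinity, where $h$ tends to $1$.
\end{proof}

The next estimate also appears in \cite[Section 2a]{TaubesBag}. Let $d\omega$ be the rotation invariant probability measure on the unit sphere $S^2$.

\begin{lemma}\label{lemma along rays}
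For every $R > 0$,
$$\int_{S^2}\int_R^{\infty} |d_A\Phi|(r\omega)\, dr\, d\omega \leq \sqrt{\frac{k}{R}}.$$
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality, the square of the left side is at most
$$\left(\int_{S^2}\int_R^{\infty} |F_A|^2 r^2 dr\, d\omega\right)\left(\int_R^{\infty} \frac{dr}{r^2}\right) \leq \frac{k}{R}.$$
\end{proof}

\begin{lemma}\label{lemma of uniform bounds}
For each $j \geq 0$, $\sup_{\IR^3}|\nabla_A^j F_A|$ is bounded by a constant that depends only on $j$ and $k$.
\end{lemma}

\begin{proof}
Let $F_{ij}$ be the components of the $2$-form $F_A$. Commuting derivatives in the Bogomolny equation gives
$$\sum_i \nabla_i\nabla_i F_j = 2\sum_i [F_{ij}, F_i] - [[F_j, \Phi], \Phi].$$
The last term, including its sign, has a non-negative inner product with $F_j$. So $e = |F_A|^2$ satisfies $\Delta e \geq -C e^{3/2}$ for a universal constant $C>0$.

Since $e$ tends to $0$ at infinity, it has a maximum $e_0$, and we may assume $e_0 > 0$. The mean value inequality on a ball of radius $\rho$ about a maximum point gives
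$$e_0 \leq \frac{3k}{\rho^3} + \frac{C}{6} e_0^{3/2}\rho^2.$$
Taking $\rho^2 = 3C^{-1}e_0^{-1/2}$, we get $e_0 \leq C' k e_0^{3/4}$. This proves the case $j = 0$.

Now Uhlenbeck's theorem \cite{Uhlenbeck} gives a Coulomb gauge with uniform estimates on every ball of a fixed small radius. In this gauge the Bogomolny equation is elliptic, and $|\Phi| \leq 1$. Interior elliptic estimates give the other cases.
\end{proof}

\section{The space of monopoles of bounded charge}\label{Section: monopoles}

This section identifies the space of monopoles of charge at most $k$ with a compact space of rational maps.

\subsection{The statement of the identification}

Every monopole can be put in the radial gauge $\sum_i x_iA_i = 0$ by parallel transport from the origin. This gauge is smooth, and it is unique once a frame at the origin is chosen.

\begin{definition}
Let $\cM_k$ be the set of monopoles of charge \emph{at most} $k$ in the radial gauge, with the topology of $C^{\infty}$ convergence on compact sets.

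Let $X_k$ be the set of rational maps $S^2 \rightarrow \IC\IP^1$ of degree \emph{at most} $k$, including the constants, with the metric
$$\int_{S^2} \mathrm{dist}(f_1(\omega), f_2(\omega))\, d\omega.$$
Here $\mathrm{dist}$ is the round distance on $\IC\IP^1$.
\end{definition}

The group $SO(3) = SU(2)/\{\pm 1\}$ acts on $\cM_k$ by constant gauge transformations and on $X_k$ by rotating the target.\\

For $\Psi \in \cM_k$ and $\omega \in S^2$, consider the scattering equation for a function $s: [0, \infty) \rightarrow \IC^2$,
\begin{equation}\label{scattering equation}
s'(r) = i\Phi(r\omega)s(r).
\end{equation}
Its solutions that tend to $0$ at infinity form a complex line (see lemma \ref{lemma of the decaying line}). Let $f_{\Psi}(\omega) \in \IC\IP^1$ be the line of their initial values. The map $\Psi \mapsto f_{\Psi}$ is $SO(3)$-equivariant. We use the following theorem, which is also described in \cite{HMS}.

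\begin{theorem}[Jarvis \cite{Jarvis}]\label{theorem of Jarvis}
Give $S^2$ its standard complex structure, with the appropriate orientation. For each $l \geq 1$, the map $\Psi \mapsto f_{\Psi}$ is a bijection from the monopoles of charge $l$ in the radial gauge to the rational maps of degree $l$.
\end{theorem}

The theorem is often stated modulo $SO(3)$ on both sides. The two versions are equivalent, because $SO(3)$ acts freely on non-constant rational maps. The statement also holds for $l = 0$: then $A = 0$, $\Phi$ is a constant of norm $1$, and $f_{\Psi}$ is the negative eigenline of $i\Phi$.\\

So we have a bijection $\cM_k \rightarrow X_k$. We need its continuity, including along sequences that lose charge at infinity.

\begin{proposition}\label{proposition of homeomorphism}
The space $\cM_k$ is compact, and $\Psi \mapsto f_{\Psi}$ is an $SO(3)$-equivariant homeomorphism from $\cM_k$ to $X_k$.
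\end{proposition}

\textbf{Remark:} For monopoles on hyperbolic space, Jarvis and Norbury \cite{JN} proved a related statement: the correspondence with rational maps extends to natural compactifications of the two spaces.

\subsection{The decaying line}

Let $\mathcal{C}$ be the set of continuous functions $\phi: [0, \infty) \rightarrow su(2)$ that have a limit of norm $1$ at infinity, with the supremum metric. In the radial gauge $\partial_r\Phi = \nabla_r \Phi = O(r^{-2})$. So the restriction of $\Phi$ to any ray from the origin lies in $\mathcal{C}$.

\begin{lemma}\label{lemma of the decaying line}
For $\phi \in \mathcal{C}$, the initial values of the solutions of $s' = i\phi s$ that tend to $0$ form a line $\ell(\phi)$. The map $\ell: \mathcal{C} \rightarrow \IC\IP^1$ is continuous.
\end{lemma}

\begin{proof}
Fix $\phi_0 \in \mathcal{C}$, with limit $\sigma$. Choose $T$ such that $|\phi_0 - \sigma| \leq \frac{1}{4}$ on $[T, \infty)$. Suppose $\phi \in \mathcal{C}$ is within distance $\frac{1}{4}$ of $\phi_0$. Then $i(\phi - \sigma)$ has operator norm at most $\frac{1}{4}$ on $[T, \infty)$.

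The Hermitian matrix $J = 2i\sigma$ has eigenvalues $\pm 1$. Let $Q(s) = s^*Js$. Along a solution, for $r \geq T$,
$$\frac{d}{dr}Q(s) = |s|^2 + 2\,\mathrm{Re}\big((Js)^*\, i(\phi - \sigma)s\big) \geq \frac{1}{2}|s|^2.$$
So the non-empty compact sets
$$K_r = \{[s(0)] \in \IC\IP^1 : Q(s(r)) \leq 0\}, \qquad r \geq T,$$
decrease with $r$, and their intersection $K$ is not empty.

If $[s(0)] \in K$, then $\int_T^{\infty}|s|^2 dr \leq -2Q(s(T))$. The derivative of $|s|^2$ is then also integrable, so $s \rightarrow 0$. If $[s(0)] \notin K$, then $Q(s)$ is eventually larger than a positive constant, so $s$ does not tend to $0$. Thus $K$ is the projectivization of the vector space of decaying solutions. Since $K_T \neq \IC\IP^1$, the set $K$ is a single point.

The condition that $Q(s(r)) \leq 0$ for all $r \geq T$ is a closed condition on the pair $(\phi, [s(0)])$. So $\ell$ has a closed graph near $\phi_0$. Since $\IC\IP^1$ is compact, $\ell$ is continuous there.
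\end{proof}

\subsection{Proof of proposition \ref{proposition of homeomorphism}}

\textbf{Step 1:} $\cM_k$ is compact.\\

In the radial gauge,
$$A_j(x) = \int_0^1 t\sum_i x_iF_{ij}(tx)\,dt.$$
So on a ball about the origin, the $C^j$ norm of $F_A$ controls the $C^j$ norm of $A$. By lemma \ref{lemma of uniform bounds}, the $C^j$ norm of $A$ controls the $C^{j+1}$ norm of $F_A$. By induction, all derivatives of $A$ are bounded on each ball, uniformly over $\cM_k$. The same is then true for $\Phi$, because $|\Phi| \leq 1$ and $\partial_i\Phi = F_i - [A_i, \Phi]$.

Hence every sequence in $\cM_k$ has a subsequence that converges smoothly on compact sets. The limit is a solution in the radial gauge with $\int |F_A|^2 \leq 4\pi k$. The inequalities $1 - 2k/r \leq h(r) \leq 1$ pass to the limit, so its mass is $1$. Thus it lies in $\cM_k$.\\

\textbf{Step 2:} The map $\Psi \mapsto f_{\Psi}$ is continuous.\\

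Suppose $\Psi_j \rightarrow \Psi$ in $\cM_k$. Let
$$\epsilon_j(\omega) = \sup_{r \geq 0}|\Phi_j(r\omega) - \Phi(r\omega)|.$$
For every $R>0$,
$$\epsilon_j(\omega) \leq \sup_{B_R}|\Phi_j - \Phi| + \int_R^{\infty}\big(|\partial_r\Phi_j| + |\partial_r\Phi|\big)(r\omega)\,dr.$$
In the radial gauge $\partial_r$ is the covariant derivative. So lemma \ref{lemma along rays} gives
$$\limsup_{j \rightarrow \infty}\int_{S^2}\epsilon_j\, d\omega \leq 2\sqrt{\frac{k}{R}}.$$
Since $R$ is arbitrary, $\epsilon_j \rightarrow 0$ in $L^1(S^2)$.

Every subsequence therefore has a further subsequence along which $\epsilon_j(\omega) \rightarrow 0$ for almost every $\omega$. For such $\omega$, lemma \ref{lemma of the decaying line} gives $f_{\Psi_j}(\omega) \rightarrow f_{\Psi}(\omega)$. By dominated convergence, this further subsequence converges to $f_{\Psi}$ in $X_k$. So the whole sequence does.\\

By theorem \ref{theorem of Jarvis} and the two steps, $\Psi \mapsto f_{\Psi}$ is a continuous bijection from a compact space to a metric space. So it is a homeomorphism. \qed

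\section{A Borsuk--Ulam type of theorem for rational maps}\label{Section: Borsuk Ulam}

In this section we prove:

\begin{proposition}\label{proposition of Borsuk Ulam}
Suppose $3n \leq 2k+2$. Then every continuous $SO(3)$-equivariant map $X_k \rightarrow su(2)^n$ has a zero.
\end{proposition}

All cohomology groups below are \v{C}ech cohomology groups with coefficients in $\IF_2$.

\subsection{The cohomology of $X_k$}

Let $V_k$ be the space of homogeneous polynomials of degree $k$ in two variables $z_0, z_1$. A non-zero pair $(p,q) \in V_k \oplus V_k$ defines a rational map $[p:q]$ after its common factors are cancelled. This gives a surjection
$$\pi_k: \IP(V_k \oplus V_k) = \IC\IP^{2k+1} \rightarrow X_k.$$
If $(p_j, q_j) \rightarrow (p,q) \neq 0$, then the rational maps converge at every point except possibly the finitely many common zeros of $p$ and $q$. So $\pi_k$ is continuous. Hence $X_k$ is compact and $\pi_k$ is a closed map.

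\begin{lemma}\label{lemma of relative cohomology}
For $l \geq 1$ and $j \leq 2l$, we have $H^j(X_l, X_{l-1}) = 0$.
\end{lemma}

\begin{proof}
Let $U_l \subset \IC\IP^{2l+1}$ be the complement of the hypersurface on which the resultant of $p$ and $q$ vanishes. It is the preimage of $X_l \backslash X_{l-1}$, and $\pi_l$ is injective on it. So $\pi_l$ restricts to a homeomorphism from $U_l$ to $X_l \backslash X_{l-1}$. Since $(X_l, X_{l-1})$ is a compact pair, Poincar\'e duality gives
$$H^j(X_l, X_{l-1}) \cong H^j_c(U_l) \cong H_{4l+2-j}(U_l; \IF_2).$$
Now $U_l$ is a smooth affine variety of complex dimension $2l+1$. By the theorem of Andreotti and Frankel (\cite{AF}, \cite[Theorem 7.2]{Milnor}), it has the homotopy type of a CW complex of real dimension at most $2l+1$. So the last group is $0$ when $j \leq 2l$.
\end{proof}

The next lemma is an elementary form of the principle that the space of rational maps of unbounded degree is contractible. See Gaitsgory \cite{Gaitsgory} for this principle in algebraic geometry.

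\begin{lemma}\label{lemma of null homotopy}
The inclusion $X_k \rightarrow X_{2k+1}$ is homotopic to a constant map.
\end{lemma}

\begin{proof}
For $t \in [0,1]$, define a linear map $V_k \oplus V_k \rightarrow V_{2k+1} \oplus V_{2k+1}$ by
$$(p,q) \mapsto \big(z_0^{k+1}p + t z_1^{k+1}q, ~ (1-t)z_0^{k+1}q\big).$$
It is clearly injective for $t < 1$. It is also injective for $t = 1$, because $z_0^{k+1}p$ and $z_1^{k+1}q$ have no monomial in common. So we get a continuous map $\IC\IP^{2k+1} \times [0,1] \rightarrow X_{2k+1}$.

Two pairs define the same rational map exactly when one is a rational function times the other, and the formula preserves this relation. Since $\pi_k \times \mathrm{id}$ is a quotient map, we obtain a homotopy $X_k \times [0,1] \rightarrow X_{2k+1}$. It is the inclusion at $t = 0$. At $t = 1$ it sends every point to the constant map $[1:0]$.
\end{proof}

\begin{corollary}\label{corollary of acyclicity}
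The reduced cohomology $\tilde{H}^j(X_k)$ is $0$ for $j \leq 2k+1$.
\end{corollary}

\begin{proof}
Suppose $j \leq 2k+1$ and $l \geq k+1$. Then $j + 1 \leq 2l$. By lemma \ref{lemma of relative cohomology}, the restriction $\tilde{H}^j(X_l) \rightarrow \tilde{H}^j(X_{l-1})$ is surjective. So $\tilde{H}^j(X_{2k+1}) \rightarrow \tilde{H}^j(X_k)$ is surjective. By lemma \ref{lemma of null homotopy} it is also the zero map.
\end{proof}

\subsection{Proof of proposition \ref{proposition of Borsuk Ulam}}

We use the standard argument for elementary abelian groups; compare \cite{Volovikov}.\\

Let $G \cong \IZ/2 \times \IZ/2$ be the subgroup of $SO(3)$ generated by the half-turns about three orthogonal axes. As a representation of $G$, $su(2)$ is the sum of the three non-trivial real characters. Let $G$ act freely on $E = S^{3n} \times S^{3n}$ by the two antipodal maps. Let $Y = E/G = \IR\IP^{3n} \times \IR\IP^{3n}$, and let $a, b$ be the standard generators of $H^1(Y)$. The vector bundle $W = E \times_G su(2)^n$ over $Y$ has rank $3n$, and its top Stiefel--Whitney class is
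$$w_{3n}(W) = \big(ab(a+b)\big)^n \neq 0.$$

Consider the Leray spectral sequence of the fiber bundle $E \times_G X_k \rightarrow Y$. By corollary \ref{corollary of acyclicity}, its bottom row is $H^*(Y)$ and its rows $1, \ldots, 2k+1$ vanish. A differential that ends at $H^{3n}(Y)$ starts in one of the rows $1, \ldots, 3n-1$, and $3n - 1 \leq 2k+1$. So
$$H^{3n}(Y) \rightarrow H^{3n}(E \times_G X_k)$$
is injective.

Thus the pull-back of $W$ to $E \times_G X_k$ has a non-zero top Stiefel--Whitney class, and each of its continuous sections has a zero. An equivariant map $X_k \rightarrow su(2)^n$ defines such a section. \qed

\section{Existence of solutions with prescribed zeros}\label{Section: existence}

This section proves the three parts of theorem \ref{theorem of prescribed zeros}. By rescaling, we may assume $M = 1$.

\subsection{Arbitrary points and orders}

We first check that a zero of order $d$ imposes only $d^2$ conditions with values in $su(2)$. Let $\mathcal{H}_d$ be the space of real harmonic polynomials on $\IR^3$ of degree less than $d$. Its dimension is $\sum_{j < d}(2j+1) = d^2$. For $P \in \mathcal{H}_d$, let $P(\partial)$ be the corresponding differential operator with constant coefficients.

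\begin{lemma}\label{lemma of jets}
Suppose $\Psi$ is a solution in any smooth gauge. If $(P(\partial)\Phi)(p) = 0$ for all $P \in \mathcal{H}_d$, then $\Phi$ vanishes to order at least $d$ at $p$.
\end{lemma}

\begin{proof}
Suppose not. Then the Taylor series of $\Phi$ at $p$ starts with a non-zero homogeneous term $\Phi_{(j)}$ of degree $j < d$. By (\ref{Laplace equation}),
$$\Delta\Phi = -\sum_i\big(2[A_i, \partial_i\Phi] + [\partial_iA_i, \Phi] + [A_i, [A_i, \Phi]]\big).$$
The Taylor series of the right side has no term of degree less than $j-1$. So $\Delta\Phi_{(j)} = 0$.

Let $P = \sum_{|\alpha| = j} c_{\alpha}x^{\alpha}$ be a non-zero component of $\Phi_{(j)}$, in coordinates centered at $p$. Then $P \in \mathcal{H}_d$. The same component of $(P(\partial)\Phi)(p)$ equals $\sum \alpha!\,c_{\alpha}^2 > 0$. This is a contradiction.
\end{proof}

\paragraph{Proof of the first part of theorem \ref{theorem of prescribed zeros}}

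Let $k$ be the largest integer less than $\frac{3n}{2}$. Then $3n \leq 2k+2$. For each $i$, choose a basis $\{P_{i,a}\}$ of $\mathcal{H}_{d_i}$. The map
$$\cM_k \rightarrow su(2)^n, \qquad \Psi \mapsto \big((P_{i,a}(\partial)\Phi)(p_i)\big)_{i,a}$$
is continuous and $SO(3)$-equivariant. By propositions \ref{proposition of homeomorphism} and \ref{proposition of Borsuk Ulam}, it has a zero. By lemma \ref{lemma of jets}, this zero is the required monopole. \qed

\subsection{Points in a plane}

We may assume that the plane is $\{x_3 = 0\}$. Let $\tau$ be the reflection in it. Choose a holomorphic stereographic coordinate $z$ on $S^2$ in which the equator $\{x_3 = 0\}$ is $\{|z| = 1\}$. Then $\tau$ acts on $S^2$ by $z \mapsto 1/\bar{z}$. On the target $\IC\IP^1$ we use the coordinate $s_1/s_2$.\\

Let $\cB_n$ be the set of Blaschke products
$$f(z) = e^{i\alpha}\prod_{j=1}^{l}\frac{z - a_j}{1 - \bar{a}_jz}, \qquad 0 \leq l \leq n, \quad |a_j| < 1, \quad \alpha \in \IR,$$
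with the topology of locally uniform convergence in the unit disc. It is compact, because a factor tends to a constant of modulus $1$ when $a_j$ tends to a point of the circle. Every $f \in \cB_n$ satisfies
\begin{equation}\label{Blaschke symmetry}
\overline{f(1/\bar{z})} = 1/f(z).
\end{equation}
So convergence in $\cB_n$ implies pointwise convergence off the circle, and the inclusion $\cB_n \rightarrow X_n$ is continuous. Let $\Psi_f = (A_f, \Phi_f) \in \cM_n$ be the monopole with rational map $f$.

\begin{lemma}\label{lemma of reflection}
Suppose $f \in \cB_n$ and $p$ lies in the plane. Then $\Phi_f(p)$ is an off-diagonal matrix, and $\Phi_{-f}(p) = -\Phi_f(p)$.
\end{lemma}

\begin{proof}
Since $\tau$ reverses the orientation, $\Psi' = (\tau^*A_f, -\tau^*\Phi_f)$ also lies in $\cM_n$. The anti-linear map $(s_1, s_2) \mapsto (-\bar{s}_2, \bar{s}_1)$ commutes with $su(2)$. So it takes the decaying solutions of (\ref{scattering equation}) for $\Psi_f$ in the direction $\tau\omega$ to the decaying solutions for $\Psi'$ in the direction $\omega$. By (\ref{Blaschke symmetry}),
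$$f_{\Psi'}(z) = -1/\overline{f(1/\bar{z})} = -f(z).$$
The constant gauge transformation $\gamma = \mathrm{diag}(i, -i)$ also changes $f$ to $-f$. By the injectivity in theorem \ref{theorem of Jarvis},
$$-\Phi_f(\tau x) = \Phi_{-f}(x) = \gamma\Phi_f(x)\gamma^{-1}.$$
Taking $x = p = \tau p$ proves both statements.
\end{proof}

The use of the Borsuk--Ulam theorem on Blaschke products in the next proof is due to Fisher and Micchelli \cite{FM}.

\paragraph{Proof of the second part of theorem \ref{theorem of prescribed zeros}}

For $f \in \cB_n$, let $c(f) \in \IC^{n+1}$ consist of the first $n+1$ Taylor coefficients of $f$ at $0$. It is not zero, since $f$ has at most $n$ zeros. The theorem of Carath\'eodory and Fej\'er \cite{CF} says that every non-zero vector in $\IC^{n+1}$ equals $t\,c(f)$ for exactly one pair $t > 0$, $f \in \cB_n$. So $f \mapsto c(f)/|c(f)|$ is an odd continuous bijection from $\cB_n$ to $S^{2n+1}$. It is a homeomorphism because $\cB_n$ is compact.

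The off-diagonal matrices in $su(2)$ form a copy of $\IR^2$. By proposition \ref{proposition of homeomorphism} and lemma \ref{lemma of reflection},
$$f \mapsto (\Phi_f(p_1), \ldots, \Phi_f(p_n))$$
is an odd continuous map $S^{2n+1} \rightarrow \IR^{2n}$. By the classical Borsuk--Ulam theorem, it has a zero. \qed

\subsection{Widely separated points}

\paragraph{Proof of the third part of theorem \ref{theorem of prescribed zeros}}

Suppose no such $D_m$ exists. Then there are monopoles $\Psi_j$ of charge at most $m-1$ with zeros $p_{1,j}, \ldots, p_{m,j}$ whose mutual distances tend to infinity. For each $i$, translate $p_{i,j}$ to the origin and pass to a radial gauge. Along a subsequence, each of these $m$ sequences converges in the compact space $\cM_{m-1}$.

Each limit has a zero, so its charge is at least $1$. Hence there is an $R$ such that, for large $j$ and all $i$, the integral of $|F_{A_j}|^2$ over the ball of radius $R$ about $p_{i,j}$ exceeds $4\pi(1 - \frac{1}{m})$. These $m$ balls are disjoint for large $j$. So the total integral exceeds $4\pi(m-1)$, a contradiction. \qed

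\section{The frequency of the Higgs field}\label{Section: frequency}

This section proves theorems \ref{theorem of vanishing order} and \ref{theorem of smallness}. Throughout, $\Psi$ is a monopole of charge $k \geq 1$, and the origin is an arbitrary point of $\IR^3$.

\subsection{The statement of the frequency bound}

Let $u = |\Phi|$. A dot denotes $r\partial_r$, and we set $\dot{u} = 0$ at the zeros of $u$. If $g$ is a $C^1$ function on $[0,\infty)$ with $g'(0) = 0$, then $g(u)$ is $C^1$ on $\IR^3$ and $r\partial_r g(u) = g'(u)\dot{u}$. Recall that $h = \fint u^2$. Where $h > 0$, define
\begin{equation}\label{definition of N}
N(r) = \frac{\dot{h}}{2h} = \frac{D(r)}{4\pi r h(r)}, \qquad \xi = \dot{u} - Nu.
\end{equation}
The function $N$ is Almgren's frequency \cite{Almgren, GL}; see \cite{TaubesPSL} for its use in gauge theory. The function $\xi$ measures how far $u$ is from growing at the same rate in all directions.

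\begin{proposition}\label{proposition of frequency bound}
For all $r > 0$, we have $h(r) > 0$ and $N(r) \leq 11\sqrt{k}$.
\end{proposition}

The frequency is not monotone, since it tends to $0$ at infinity. The main step is to show that a frequency of size $L$ persists up to a radius of size $L^2$. For this we combine the usual Rellich identity with a Hopf type inequality that comes from the global bound $|\Phi| \leq 1$.

\subsection{The derivative of the frequency}

\begin{lemma}\label{lemma of Rellich}
For all $r > 0$ we have $h > 0$, $\fint u^2\dot{u} \geq 0$ and
$$h\dot{N} \geq 2\fint \xi^2 - 2r\fint u^2\dot{u}.$$
Moreover, the limit $N(0) = \lim_{r \rightarrow 0}N(r)$ exists. If $\Phi$ vanishes to order at least $d$ at the origin, then $N(0) \geq d$.
\end{lemma}

\begin{proof}
Let $S_{ij} = \langle F_i, F_j\rangle - \frac{1}{2}|F_A|^2\delta_{ij}$. By the Bogomolny equation and (\ref{Laplace equation}),
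$$\sum_i \partial_iS_{ij} = \sum_i\langle F_i, \nabla_iF_j - \nabla_jF_i\rangle = \sum_i\langle F_i, [F_{ij}, \Phi]\rangle.$$
For $j = 3$ this equals $-2\langle\Phi, [F_1, F_2]\rangle$, whose absolute value is at most $u|F_A|^2$. Since any unit vector can be chosen as the third axis, the vector $(\sum_i\partial_iS_{ij})_j$ has norm at most $u|F_A|^2$.

The trace of $S$ is $-\frac{1}{2}|F_A|^2$. Apply the divergence theorem on $B_r$ to the vector field $(\sum_j S_{ij}x_j)_i$. This gives
\begin{equation}\label{Rellich inequality}
rD' - D \geq 2r\int_{\partial B_r}|\nabla_r\Phi|^2 - 2rI, \qquad \text{where } I(r) = \int_{B_r}u|F_A|^2d^3x.
\end{equation}

The function $h$ is non-decreasing and tends to $1$. So the set of $r>0$ with $h(r) > 0$ is an interval $(r_*, \infty)$. On this interval, (\ref{definition of N}) gives
$$h\dot{N} = \frac{rD' - D}{4\pi r} - 2N^2h, \qquad \fint\langle\Phi, r\nabla_r\Phi\rangle = Nh.$$
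Combining these with (\ref{Rellich inequality}),
\begin{equation}\label{first frequency inequality}
h\dot{N} \geq 2\fint|r\nabla_r\Phi - N\Phi|^2 - \frac{I}{2\pi} \geq 2\fint\xi^2 - \frac{I}{2\pi}.
\end{equation}
The second inequality holds because $\xi$ is the component of $r\nabla_r\Phi - N\Phi$ along $\Phi/u$ where $u \neq 0$, and $\xi = 0$ where $u = 0$.\\

We bound $I$ in two ways. First, $I \leq D = 4\pi rhN$ because $u \leq 1$. So (\ref{first frequency inequality}) gives $N' \geq -2N$, and the non-negative function $e^{2r}N$ is non-decreasing. In particular $N$ has a finite limit as $r$ decreases to $r_*$. If $r_* > 0$, then $(\log h)' = 2N/r$ is bounded near $r_*$, which contradicts $h(r_*) = 0$. So $r_* = 0$. If $N(0) < d' < d$, then $h \geq cr^{2d'}$ for small $r$ and some $c>0$, so $\Phi$ cannot vanish to order $d$ at the origin.

Second, $u^3$ is a $C^2$ function, and (\ref{Laplace equation}) gives $\Delta u^3 \geq 3u|F_A|^2$. So
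$$0 \leq I \leq \int_{\partial B_r}u^2\partial_ru = 4\pi r\fint u^2\dot{u}.$$
Substituting this in (\ref{first frequency inequality}) finishes the proof.
\end{proof}

\subsection{A Hopf type of inequality}

\begin{lemma}\label{lemma of Hopf}
Suppose $\beta$ is a non-decreasing, locally Lipschitz function on $[0, \infty)$ with $\beta(0) = 0$. Then for all $r > 0$,
$$\fint\beta(u)\dot{u} \leq \fint\beta(u).$$
In particular, $N^2h \leq 1$.
\end{lemma}

\begin{proof}
Fix $r$ and $\epsilon > 0$. The function $u_{\epsilon} = \sqrt{u^2 + \epsilon^2}$ is smooth and at most $1 + \epsilon$. It is subharmonic, because
$$u_{\epsilon}\Delta u_{\epsilon} = |d_A\Phi|^2 - |\nabla u_{\epsilon}|^2 \geq 0.$$
Let $v$ be the harmonic function on $\{|x| \geq r\}$ that equals $u_{\epsilon}$ on $\partial B_r$ and tends to $0$ at infinity. It is positive. By the maximum principle,
$$u_{\epsilon}(x) \leq v(x) + (1 + \epsilon)\left(1 - \frac{r}{|x|}\right) \qquad \text{for } |x| \geq r,$$
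with equality on $\partial B_r$. So $\dot{u}_{\epsilon} \leq \dot{v} + 1 + \epsilon$ on $\partial B_r$. On the other hand,
$$\int_{\partial B_r}\beta(v)\partial_rv = -\int_{\IR^3 \backslash B_r}\beta'(v)|\nabla v|^2d^3x \leq 0.$$
There is no boundary term at infinity, since $\beta(v) = O(|x|^{-1})$ and $|\nabla v| = O(|x|^{-2})$. Thus
$$\fint\beta(u_{\epsilon})\dot{u}_{\epsilon} \leq (1 + \epsilon)\fint\beta(u_{\epsilon}).$$
As $\epsilon \rightarrow 0$, $\dot{u}_{\epsilon}$ tends to $\dot{u}$ pointwise and boundedly on $\partial B_r$. This proves the inequality.

Taking $\beta(u) = u$ gives $Nh = \fint u\dot{u} \leq \fint u \leq \sqrt{h}$, so $N^2h \leq 1$.
\end{proof}

\subsection{A large frequency persists}

\begin{lemma}\label{lemma of persistence}
Suppose $L > 0$ and let $R = \frac{L^2}{18}$. Suppose $0 < r_0 \leq R$ and $N(r_0) > \frac{5}{3}L$. Then
$$N(r) \geq N(r_0) - \frac{2}{3}L \qquad \text{for all } r \in [r_0, R].$$
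\end{lemma}

\begin{proof}
Let $\theta = 1/L$. Define three functions of $u$:
$$w = \max\{u - \theta, 0\}, \qquad \psi = u^2 - w^2, \qquad g = \frac{1}{3}(u^3 - w^3).$$
Then $g$ is $C^1$ and $dg/du = \psi$. Checking the cases $u \leq \theta$ and $u \geq \theta$ gives
\begin{equation}\label{properties of psi}
0 \leq \psi \leq 2\theta u, \qquad 0 \leq g \leq \theta u^2, \qquad 3(u\psi - 2g) = u\psi - 2\theta w^2.
\end{equation}
Let
$$P(r) = \frac{1}{h}\fint g.$$
This is a $C^1$ function with $0 \leq P \leq \theta$. We will show that $N + 12RP$ is non-decreasing as long as $N \geq L$ and $r \leq R$.

The bad term in lemma \ref{lemma of Rellich} splits as $\fint u^2\dot{u} = \fint w^2\dot{u} + \fint\psi\dot{u}$. The first two steps estimate these two pieces at a radius where $N \geq L$, that is, where $1/N \leq \theta$.\\

\textbf{Step 1:} We show that
\begin{equation}\label{estimate of w}
\fint w^2\dot{u} \leq \fint w^2 \leq \frac{1}{N^2}\fint\xi^2.
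\end{equation}

The first inequality is lemma \ref{lemma of Hopf} with $\beta = w^2$. The same lemma with $\beta = w$ gives
$$\fint w(Nu + \xi - 1) \leq 0.$$
Since $N\theta \geq 1$, we have $w(Nu - 1) \geq Nw^2$. So $N\fint w^2 \leq -\fint w\xi$. The second inequality now follows from the Cauchy--Schwarz inequality.\\

\textbf{Step 2:} We show that
\begin{equation}\label{estimate of psi}
\fint\psi\dot{u} \leq 6h\dot{P} + \frac{33}{2}\theta^2\fint\xi^2.
\end{equation}

Using $\dot{u} = Nu + \xi$ and $\dot{h} = 2Nh$, we have
$$\fint\psi\dot{u} = N\fint u\psi + \fint\psi\xi, \qquad h\dot{P} = N\fint(u\psi - 2g) + \fint\psi\xi.$$
By the identity in (\ref{properties of psi}),
$$6h\dot{P} - \fint\psi\dot{u} = \fint(Nu\psi + 5\psi\xi) - 4\theta N\fint w^2.$$
Since $0 \leq \psi \leq 2\theta u$,
$$Nu\psi + 5\psi\xi \geq \frac{N}{2\theta}\psi^2 + 5\psi\xi \geq -\frac{25\theta}{2N}\xi^2.$$
By (\ref{estimate of w}), $4\theta N\fint w^2 \leq \frac{4\theta}{N}\fint\xi^2$. These two bounds and $1/N \leq \theta$ give (\ref{estimate of psi}).\\

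\textbf{Step 3:} Adding (\ref{estimate of w}) and (\ref{estimate of psi}), wherever $N \geq L$ we have
$$0 \leq \fint u^2\dot{u} \leq 6h\dot{P} + 18\theta^2\fint\xi^2.$$
Suppose in addition that $r \leq R$. Since $18R\theta^2 = 1$, lemma \ref{lemma of Rellich} gives
$$h\dot{N} \geq 2\fint\xi^2 - 2R\fint u^2\dot{u} \geq -12Rh\dot{P}.$$

Let $r_1$ be the largest number in $[r_0, R]$ such that $N \geq L$ on $[r_0, r_1]$. Then $N + 12RP$ is non-decreasing on this interval, and $0 \leq 12RP \leq 12R\theta = \frac{2}{3}L$. So
$$N(r) \geq N(r_0) - \frac{2}{3}L > L \qquad \text{on } [r_0, r_1].$$
By continuity, $r_1 = R$.
\end{proof}

\subsection{Proof of the main statements}

\paragraph{Proof of proposition \ref{proposition of frequency bound}}

The positivity of $h$ is in lemma \ref{lemma of Rellich}. Fix $r_0 > 0$ and any $L$ with $0 < L < \frac{3}{5}N(r_0)$. Let $r = \max\{r_0, L^2/18\}$. Then $N(r) \geq L$: this is clear if $r = r_0$, and otherwise it follows from lemma \ref{lemma of persistence}. By lemmas \ref{lemma of Hopf} and \ref{lemma of the mean},
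$$\frac{1}{L^2} \geq h(r) \geq 1 - \frac{2k}{r} \geq 1 - \frac{36k}{L^2}.$$
So $L^2 \leq 36k + 1 \leq 37k$. Hence $N(r_0) \leq \frac{5}{3}\sqrt{37k} < 11\sqrt{k}$. \qed

\paragraph{Proof of theorem \ref{theorem of vanishing order}}

Suppose the Higgs field of a monopole of charge at most $k$ vanishes to order at least $d \geq 1$ at a point. Take this point as the origin. Lemma \ref{lemma of Rellich} and proposition \ref{proposition of frequency bound} give $d \leq N(0) \leq 11\sqrt{k}$.

Conversely, let $d = \lfloor\sqrt{(2k+2)/3}\rfloor$. Theorem \ref{theorem of prescribed zeros} with $m = 1$ gives a monopole with a zero of order at least $d$. Its charge is less than $\frac{3}{2}d^2 \leq k+1$, so it is at most $k$. \qed

\paragraph{Proof of theorem \ref{theorem of smallness}}

For the first part, take the center of $B$ as the origin. Lemma \ref{lemma of the mean} gives $h(4k) \geq \frac{1}{2}$. Integrating $\dot{h}/h = 2N \leq 22\sqrt{k}$ from $r$ to $4k$,
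$$\sup_B|\Phi|^2 \geq h(r) \geq \frac{1}{2}\left(\frac{r}{4k}\right)^{22\sqrt{k}}.$$
This implies the stated bound.\\

For the second part, theorem \ref{theorem of prescribed zeros} gives a monopole of charge $k < \frac{3}{2}d^2$ whose Higgs field vanishes to order at least $d$ at the origin. By theorem \ref{theorem of vanishing order}, $k \geq d^2/121$.

We have $N(0) \geq d$. Apply lemma \ref{lemma of persistence} with $L = d/2$ and let $r_0 \rightarrow 0$. This gives
$$N \geq \frac{2d}{3} \quad \text{on } (0, R], \qquad \text{where } R = \frac{d^2}{72}.$$
By lemma \ref{lemma of Hopf}, $h(R) \leq \frac{9}{4d^2}$. So
$$h(r) \leq \frac{9}{4d^2}\left(\frac{r}{R}\right)^{4d/3} \qquad \text{for } 0 < r \leq R.$$

Suppose $0 < |x| \leq k/216$. Then $2|x| < R$. The function $|\Phi|^2$ is subharmonic. The Poisson kernel of the ball $B_{2|x|}$ at the point $x$, relative to the uniform probability measure on the boundary, is at most $6$. Since $d \geq 4$,
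$$|\Phi(x)|^2 \leq 6h(2|x|) \leq \frac{27}{2d^2}\left(\frac{144|x|}{d^2}\right)^{4d/3} \leq \left(\frac{216|x|}{k}\right)^{4d/3} \leq \left(\frac{216|x|}{k}\right)^{\sqrt{k}}.$$
The last step uses $\sqrt{k} < \sqrt{3/2}\,d < \frac{4d}{3}$. For $x = 0$ the estimate is trivial, and for $|x| > k/216$ it follows from $|\Phi| \leq 1$. \qed

\begin{thebibliography}{99}

\bibitem{TaubesVortex} C.~H. Taubes, ``Arbitrary $N$-vortex solutions to the first order Ginzburg--Landau equations,'' \emph{Comm. Math. Phys.}, vol.~72, pp.~277--292, 1980.

\bibitem{JT} A.~Jaffe and C.~H. Taubes, \emph{Vortices and Monopoles: Structure of Static Gauge Theories}. Birkh\"auser, 1980.

\bibitem{Donaldson} S.~K. Donaldson, ``Nahm's equations and the classification of monopoles,'' \emph{Comm. Math. Phys.}, vol.~96, pp.~387--407, 1984.

\bibitem{Jarvis} S.~Jarvis, ``A rational map for Euclidean monopoles via radial scattering,'' \emph{J. Reine Angew. Math.}, vol.~524, pp.~17--41, 2000.

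\bibitem{LW} K.-M. Lee and E.~J. Weinberg, ``BPS magnetic monopole bags,'' \emph{Phys. Rev. D}, vol.~79, 025013, 2009. arXiv:0810.4962.

\bibitem{Bolognesi} S.~Bolognesi, ``Multi-monopoles and magnetic bags,'' \emph{Nuclear Phys. B}, vol.~752, pp.~93--123, 2006. arXiv:hep-th/0512133.

\bibitem{TaubesBag} C.~H. Taubes, ``Magnetic bag like solutions to the $SU(2)$ monopole equations on $\IR^3$,'' \emph{Comm. Math. Phys.}, vol.~330, pp.~539--580, 2014. arXiv:1302.5314.

\bibitem{FO} D.~Fadel and G.~Oliveira, ``The limit of large mass monopoles,'' \emph{Proc. London Math. Soc.}, vol.~119, pp.~1531--1559, 2019. arXiv:1803.04117.

\bibitem{HS} C.~J. Houghton and P.~M. Sutcliffe, ``Monopole scattering with a twist,'' \emph{Nuclear Phys. B}, vol.~464, pp.~59--84, 1996. arXiv:hep-th/9601148.

\bibitem{Sutcliffe} P.~M. Sutcliffe, ``Monopole zeros,'' \emph{Phys. Lett. B}, vol.~376, pp.~103--110, 1996. arXiv:hep-th/9603065.

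\bibitem{SW} W.~Sun and W.~Wang, ``Bolognesi's conjecture for nonnegative-charge iterated magnetic bags,'' arXiv:2611.34557, 2026.

\bibitem{Uhlenbeck} K.~K. Uhlenbeck, ``Connections with $L^p$ bounds on curvature,'' \emph{Comm. Math. Phys.}, vol.~83, pp.~31--42, 1982.

\bibitem{HMS} C.~J. Houghton, N.~S. Manton, and P.~M. Sutcliffe, ``Rational maps, monopoles and Skyrmions,'' \emph{Nuclear Phys. B}, vol.~510, pp.~507--537, 1998.

\bibitem{JN} S.~Jarvis and P.~Norbury, ``Compactification of hyperbolic monopoles,'' \emph{Nonlinearity}, vol.~10, pp.~1073--1092, 1997.

\bibitem{AF} A.~Andreotti and T.~Frankel, ``The Lefschetz theorem on hyperplane sections,'' \emph{Ann. of Math.}, vol.~69, pp.~713--717, 1959.

\bibitem{Milnor} J.~Milnor, \emph{Morse Theory}. Princeton University Press, 1963.

\bibitem{Gaitsgory} D.~Gaitsgory, ``Contractibility of the space of rational maps,'' \emph{Invent. Math.}, vol.~191, pp.~91--196, 2013. arXiv:1108.1741.

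\bibitem{Volovikov} A.~Yu. Volovikov, ``On a topological generalization of the Tverberg theorem,'' \emph{Math. Notes}, vol.~59, pp.~324--326, 1996.

\bibitem{FM} S.~D. Fisher and C.~A. Micchelli, ``The $n$-width of sets of analytic functions,'' \emph{Duke Math. J.}, vol.~47, pp.~789--801, 1980.

\bibitem{CF} C.~Carath\'eodory and L.~Fej\'er, ``\"Uber den Zusammenhang der Extremen von harmonischen Funktionen mit ihren Koeffizienten und \"uber den Picard--Landau'schen Satz,'' \emph{Rend. Circ. Mat. Palermo}, vol.~32, pp.~218--239, 1911.

\bibitem{Almgren} F.~J. Almgren, Jr., ``Dirichlet's problem for multiple valued functions and the regularity of mass minimizing integral currents,'' in \emph{Minimal Submanifolds and Geodesics}, pp.~1--6, North-Holland, 1979.

\bibitem{GL} N.~Garofalo and F.-H. Lin, ``Monotonicity properties of variational integrals, $A_p$ weights and unique continuation,'' \emph{Indiana Univ. Math. J.}, vol.~35, pp.~245--268, 1986.

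\bibitem{TaubesPSL} C.~H. Taubes, ``$PSL(2;\IC)$ connections on 3-manifolds with $L^2$ bounds on curvature,'' \emph{Camb. J. Math.}, vol.~1, pp.~239--397, 2013.

\end{thebibliography}

\end{document}
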